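\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Classification of Yang--Baxter elastic collisions]{Non-Abelian collision systems and the classification of Yang--Baxter elastic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassotakis, Kouloukas and Nieszporski found a multidimensionally compatible non-abelian system that contains the Newtonian and the relativistic elastic collisions. We show that it is the most degenerate member of a family labelled by two quadratic polynomials, and that the whole family is compatible over division rings. We then prove a converse. The collisions of three different species with smooth strictly convex dispersion relations satisfy the Yang--Baxter equation if and only if they are an abelian reduction of this family. No rationality is assumed. In two or more dimensions one species suffices: the equation holds for every impact direction exactly when the mass shell is a quadric or the energy is a cubic polynomial.
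\end{abstract}

\maketitle

\section{Introduction}

When two particles collide elastically on a line, energy and momentum conservation determine their outgoing velocities. The resulting map satisfies the Yang--Baxter equation in both Newtonian and relativistic mechanics \cite{K17,K23}. Kassotakis, Kouloukas and Nieszporski \cite{KKN} traced these two facts to the system
\begin{equation}\label{old}
\begin{aligned}
v^i_j-v^j&=v^j_i-v^i, & \mu^i_j+\mu^j&=\mu^j_i+\mu^i,\\
\mu^i_j\mu^j&=\mu^j_i\mu^i, & \mu^i_jv^j+v^i_j\mu^j&=\mu^j_iv^i+v^j_i\mu^i .
\end{aligned}
\end{equation}
Its variables lie in an associative algebra $\A$ and sit on the edges of $\mathbb{Z}^N$. Superscripts give the direction of an edge and subscripts denote shifts. The main theorem of \cite{KKN} states that \eqref{old} is multidimensionally compatible over a division ring. Newtonian collisions are a scalar reduction of \eqref{old}, and relativistic collisions are a reduction to $2\times2$ matrices. These two examples raise the following question.

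\begin{center}
\em Let the energy of each particle be an arbitrary smooth convex function of its momentum. When do the collisions satisfy the Yang--Baxter equation, and is there a non-abelian system that accounts for all such cases?
\end{center}

We answer both parts. Let $\A$ be an algebra over a field $\mathbb{F}$ of characteristic zero, and fix two polynomials over $\mathbb{F}$,
\[
q(v)=q_0+2q_1v+q_2v^2\not\equiv0,\qquad r(v)=r_0+2r_1v+r_2v^2 .
\]
For $\xi=(a,b)$ and $\tilde\xi=(\tilde a,\tilde b)$ in $\A^2$ put
\[
q(\tilde\xi,\xi)=q_0\tilde aa+q_1(\tilde ab+\tilde ba)+q_2\tilde bb,\qquad \tilde\xi\wedge\xi=\tilde ab-\tilde ba,
\]
and define $r(\tilde\xi,\xi)$ in the same way. Our object of study is the following system for $w^i\in\A$ and $\xi^i\in\A^2$:
\begin{subequations}\label{sys}
\begin{align}
q(\xi^i_j,\xi^j)&=q(\xi^j_i,\xi^i),\label{sysa}\\
\xi^i_j\wedge\xi^j&=\xi^j_i\wedge\xi^i,\label{sysb}\\
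w^i_j\xi^j+\xi^i_jw^j&=w^j_i\xi^i+\xi^j_iw^i,\\
w^i_jw^j+r(\xi^i_j,\xi^j)&=w^j_iw^i+r(\xi^j_i,\xi^i).
\end{align}
\end{subequations}
For $q=1$, $r=0$, $\xi=(1,v)$ and $w=\mu$ it is \eqref{old}.

System \eqref{sys} is a refactorization problem. Let $\zeta$ be a spectral parameter and let $\C$ be the Clifford algebra over $\mathbb{F}[\zeta]$ with relations
\[
\gamma_0^2=r_0+\zeta q_0,\qquad \gamma_0\gamma_1+\gamma_1\gamma_0=2(r_1+\zeta q_1),\qquad \gamma_1^2=r_2+\zeta q_2 .
\]
It is free with basis $1,\gamma_0,\gamma_1,\omega$, where $\omega=\frac12(\gamma_0\gamma_1-\gamma_1\gamma_0)$. Put $L=w+a\gamma_0+b\gamma_1\in\A\otimes_{\mathbb F}\C$. Then
\begin{equation}\label{prod}
\begin{split}
\tilde LL={}&\tilde ww+r(\tilde\xi,\xi)+\zeta q(\tilde\xi,\xi)\\
&+(\tilde wa+\tilde aw)\gamma_0+(\tilde wb+\tilde bw)\gamma_1+(\tilde\xi\wedge\xi)\,\omega ,
\end{split}
\end{equation}
so \eqref{sys} is equivalent to
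\begin{equation}\label{lax}
L^i_jL^j=L^j_iL^i .
\end{equation}
For $(q,r)=(1,0)$, the choice $\zeta=\lambda^2$, $\gamma_0=\left(\begin{smallmatrix}\lambda&0\\0&-\lambda\end{smallmatrix}\right)$, $\gamma_1=\left(\begin{smallmatrix}0&\lambda\\0&0\end{smallmatrix}\right)$ gives the Lax matrix of \cite{KKN}.

The closest classification results concern quadrirational maps. Adler, Bobenko and Suris \cite{ABS} described these by pencils of conics, and Papageorgiou, Suris, Tongas and Veselov \cite{PSTV} found the Yang--Baxter maps among them, including the $H$-list. Kassotakis \cite{Kas19} obtained maps of that list from fractional linear invariants in separated variables. All these works assume rationality from the start. Gyotoku \cite{Gyo} has recently studied additive relations of such maps through web geometry, with probabilistic aims. On the non-abelian side, Kassotakis and Kouloukas \cite{KK} extended the quadrirational lists under Doliwa's centrality assumption \cite{Dol}. Compatible maps without that assumption are known in several degenerate cases \cite{BS,Dol,KK,Kas23}, and we claim no novelty for the individual degenerate members of \eqref{sys}. To our knowledge, the compatibility of the general system and the two classifications below are new.

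The rest of the article has the following plan.

In Section \ref{sec2} we attach a family of dispersion relations to each real pair $(q,r)$ and show that its collisions are an abelian reduction of \eqref{sys}.

In Section \ref{sec3} we prove that \eqref{sys} is multidimensionally compatible for every $(q,r)$, with no centrality assumption. We also show that its collision reductions are Yang--Baxter maps. Non-abelian companion maps are not discussed.

In Section \ref{sec4} we prove the main result, Theorem \ref{main}. Three different species have Yang--Baxter collisions if and only if
\[
\Big(\frac{d^2E_i}{dp^2}\Big)^2=q(v)^2\big(r(v)+k_i\,q(v)\big),\qquad v=\frac{dE_i}{dp},
\]
for one pair $(q,r)$ and constants $k_i$.

In Section \ref{sec5} we solve the corresponding problem for identical particles in dimension $d\ge2$. The two longer proofs are placed in the appendices.

\section{Reductions to elastic collisions of point particles}\label{sec2}

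In this section $\A=\R$. When we discuss collisions, subscripts label species, primes mark outgoing values, and a dot denotes the derivative of a function of one variable.

\subsection{Head-on collisions with a general dispersion relation}

A \emph{species} is a smooth function $E_i(p)$ on an open interval with $\ddot E_i>0$. Its graph is the \emph{mass shell}. We use the velocity $v=\dot E_i(p)$ as a coordinate and write $\mu_i(v)=\ddot E_i(p)$ for the inverse effective mass. Since
\[
dp=\frac{dv}{\mu_i(v)},\qquad dE=\frac{v\,dv}{\mu_i(v)},
\]
any smooth positive function $\mu_i$ determines a mass shell, up to translation. A collision $(v_i,v_j)\mapsto(v_i',v_j')$ conserves momentum and energy exactly when
\begin{equation}\label{cons}
\int_{v_i}^{v_i'}\frac{\ell(v)\,dv}{\mu_i(v)}+\int_{v_j}^{v_j'}\frac{\ell(v)\,dv}{\mu_j(v)}=0\qquad\text{for all affine functions }\ell .
\end{equation}

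If $\Delta$ is the momentum transfer, the total energy changes by $\Delta$ times
\[
\int_0^1\big(\dot E_i(p_i+t\Delta)-\dot E_j(p_j-t\Delta)\big)\,dt .
\]
This integral has a positive derivative in $\Delta$ and equals $v_i-v_j$ at $\Delta=0$. So there is at most one nontrivial collision. By the implicit function theorem, the zero of the integral defines a smooth map $R_{ij}$ near the diagonal $v_i=v_j$. This \emph{collision map} is an involution, fixes the diagonal, and depends smoothly on any parameters in $E_i$ and $E_j$.

\begin{definition}[Yang--Baxter triples]
Let $I$ be an open interval of velocities attained by three species. They form a \emph{Yang--Baxter triple} on $I$ if
\begin{equation}\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}
\end{equation}
holds in a neighbourhood of $(v,v,v)$ for every $v\in I$.
\end{definition}

Equation \eqref{YB} says that $R_{12}R_{13}R_{23}$ is an involution, so it does not depend on the order of the labels. If $\mu_1=\mu_2$, then $R_{12}$ exchanges the velocities and \eqref{YB} holds for any third species. The equation is therefore a restriction only for three different species.

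\subsection{Pencils of species}

\begin{definition}[Pencils]
Species belong to the \emph{pencil} $(q,r)$ on $I$ if there are constants $k_i$ with
\begin{equation}\label{pencil}
\mu_i^2=q^2\,(r+k_iq)\qquad\text{on } I .
\end{equation}
\end{definition}

Then $q$ has no zero on $I$. Changing the signs of $q$ and the $k_i$ if necessary, we take $q>0$. Put
\[
w_i=\frac{\mu_i}{q}=\sqrt{r+k_iq},\qquad L_i(v)=w_i(v)+\gamma_0+v\gamma_1 .
\]
The conjugate $\bar L_i=w_i-\gamma_0-v\gamma_1$ satisfies
\begin{equation}\label{norm}
L_i\bar L_i=\bar L_iL_i=(k_i-\zeta)\,q(v).
\end{equation}

\begin{prop}\label{red}
Let two species belong to a pencil, with $k_i\ne k_j$. Near the diagonal their collision map satisfies
\begin{equation}\label{laxcol}
L_i(v_i')L_j(v_j')=c\,L_j(v_j)L_i(v_i)
\end{equation}
with a scalar factor $c>0$. After $c$ is absorbed into one of the factors, this is an abelian solution of \eqref{sys}.
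\end{prop}

\begin{proof}
We cut the conics $w^2=r+kq$ by a line, as in \cite{ABS}, and use their symmetry $w\mapsto-w$, as in \cite{PSTV}. Fix $v_0\in I$. For $(V,s)$ near $(v_0,0)$ let $v_i^\pm$ be the solution near $v_0$ of $v=V\pm s\,w_i(v)$. The map $(V,s)\mapsto(v_i^+,v_j^-)$ is a local diffeomorphism. For $s\ne0$, the numbers $v_i^\pm$ are the two distinct roots of $f_i=f_{k_i}$, where
\[
f_\zeta(v)=(v-V)^2-s^2\big(r(v)+\zeta q(v)\big).
\]

We claim that $R_{ij}(v_i^+,v_j^-)=(v_i^-,v_j^+)$. By \eqref{cons}, it is enough to show that
\[
J_i=\int_{v_i^-}^{v_i^+}\frac{\ell\,dv}{qw_i}
\]
equals $J_j$. We have $\partial_sv_i^\pm=2sw_i^2/\dot f_i$ and $\pm sw_i=v_i^\pm-V$ at $v=v_i^\pm$. Hence
\[
\partial_sJ_i=\sum_{v=v_i^\pm}\frac{2\ell(v)(v-V)}{q(v)\dot f_i(v)}=\frac1{\pi\sqrt{-1}}\oint\frac{\ell(v)(v-V)}{q(v)f_i(v)}\,dv ,
\]
where the contour is a small circle around $v_0$. Since $f_j-f_i=s^2(k_i-k_j)q$, the derivative $\partial_s(J_i-J_j)$ is a multiple of $\oint \ell(v)(v-V)\,dv/(f_if_j)$. This integrand is $O(v^{-2})$ at infinity and has all its poles inside the contour, so the integral is zero. As $J_i=J_j=0$ at $s=0$, the claim follows.

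Now let $s\neq0$, $v=V+sw$ and $\tilde v=V-s\tilde w$, with $w,\tilde w>0$. Formula \eqref{prod} gives
\[
(\tilde w+\gamma_0+\tilde v\gamma_1)(w+\gamma_0+v\gamma_1)=(w+\tilde w)\big(\sigma(\zeta)+\gamma_0+V\gamma_1+s\omega\big).
\]
Here $\sigma(\zeta)=f_\zeta(v,\tilde v)/\big(s(\tilde v-v)\big)$, and $f_\zeta(v,\tilde v)$ is the polarization of $f_\zeta$. Thus $\sigma=\dot f_\zeta(v)/2s$ if $f_\zeta(v)=0$, and $\sigma=-\dot f_\zeta(\tilde v)/2s$ if $f_\zeta(\tilde v)=0$. The derivatives of a quadratic polynomial at its two roots are opposite. So the pairs $(v,\tilde v)=(v_i^+,v_j^-)$ and $(v_j^+,v_i^-)$ give the same value of $\sigma$ at $\zeta=k_i$ and at $\zeta=k_j$. Since $\sigma$ is affine in $\zeta$, they give the same function $\sigma$. This proves \eqref{laxcol} for $s\ne0$. For $s=0$ the two factors commute.
\end{proof}

\subsection{The six collision laws}

In homogeneous coordinates $\xi=(a,b)$, with $v=b/a$, a mass shell of the pencil is given by
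\[
(dp,dE)=\xi\;\frac{\xi\wedge d\xi}{q(\xi,\xi)\sqrt{r(\xi,\xi)+kq(\xi,\xi)}} .
\]
So a linear change of $(p,E)$ acts on $q$ and $r$ as on binary quadratic forms, up to a constant factor. We may also rescale $(q,r)\mapsto(cq,c^{-2}r)$ and add a multiple of $q$ to $r$.

Over $\mathbb{C}$ these operations reduce $q$ to $1$ or $v$. They then reduce $r$ to $0$, $v$ or $v^2$ in the first case, and to $0$, $v^2$ or $1+v^2$ in the second. The table gives a real representative of each of the six classes. Each function $E$ is taken on an interval where it is strictly convex, and $m$ labels the species.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c|l}
q&r&E(p)&k&\text{collision map}\\ \hline
1&0&p^2/2m&m^{-2}&\text{Newtonian}\\
1&4v&p^3/3+mp&-4m&H_{V}\\
1&-v^2&-m\cos p&m^2&H_{III}^B\\
1-v^2&0&\sqrt{m^2+p^2}&m^{-2}&H_{III}^A\ \text{(relativistic)}\\
-v&v^2&\log(1+m/p)&4/m&H_{II}\\
v&1+v^2&\log\dfrac{1+e^p}{1+me^p}&-2\,\dfrac{1+m}{1-m}&H_{I}
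\end{array}
\]
The names are those of \cite{PSTV}. The last three identifications are in \cite{K17,Kas19}. In the second row the conservation laws give $p_i'=p_j-(m_i-m_j)/(p_i+p_j)$, which is $H_V$. In the third, with $e^{\sqrt{-1}\,p_i}=m_ix_i$, they give $x_i'=x_j(1+m_j^2x_ix_j)/(1+m_i^2x_ix_j)$, which is $H_{III}^B$. None of our proofs uses the table.

The pencils with $r=0$ have a simple description.

\begin{lemma}\label{conic}
Let a mass shell lie on a conic $G(p,E)=0$, where $G$ has quadratic part $\frac12Q(p,E)$ and $G_E\ne0$ on the shell. Then $\mu^2=kq^3$ with $q(v)=Q(1,v)$ and $k$ constant. Conversely, if $\mu^2=kq^3$, then the mass shell lies on a conic.
\end{lemma}

\begin{proof}
Put $\Lambda=-G_E$. Differentiating $G=0$ twice gives $q=\Lambda\mu$. Also $d\Lambda/dp=-\dot q/2$, so $d\Lambda/dv=-\Lambda\dot q/2q$. Hence $\Lambda^2q$ is constant and $\mu^2=q^3/(\Lambda^2q)$.

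For the converse, fix $v_0$ and put $\Lambda_0=q(v_0)/\mu(v_0)$. At the origin, the conic $\frac12Q+\Lambda_0(v_0p-E)=0$ has slope $v_0$ and second derivative $\mu(v_0)$. By the first part it has the same function $\mu$ near $v_0$. The given shell is analytic, so it lies on a translate of this conic.
\end{proof}

\section{Compatible maps and Yang--Baxter maps}\label{sec3}

\subsection{The non-abelian systems are multidimensionally compatible}

Let $\A$ be a division ring. Denote by $\C_n\subset\A\otimes\C$ the left $\A$-span of the products of at most $n$ factors $\gamma_0,\gamma_1$. The elements $1,\gamma_0,\gamma_1$ are a basis of $\C_1$. Since $q\not\equiv0$, adding $\omega,\zeta$ gives a basis of $\C_2$, and then adding $\zeta\gamma_0,\zeta\gamma_1$ gives a basis of $\C_3$. Therefore
\begin{equation}\label{dims}
\dim\C_1=3,\qquad\dim\C_2=5,\qquad\dim\C_3=7 .
\end{equation}
For given $L^i,L^j$, system \eqref{sys} consists of five linear equations in six unknowns. The free left factor reflects the gauge symmetry $L^i\mapsto g_iL^ig^{-1}$, where $g$ is a nowhere vanishing $\A$-valued function on the vertices.

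\begin{definition}[Regular pairs]
A pair $L^i,L^j\in\C_1$ is \emph{regular} if the solutions $(X,Y)\in\C_1^2$ of $XL^j=YL^i$ form a one-dimensional left vector space, spanned by a solution with $X\ne0$ and $Y\neq0$.
\end{definition}

This is a maximal rank condition, and it can hold on all faces of a cube at once. For example, take a common $\xi\in\mathbb{F}^2$ with $q(\xi,\xi)\neq0$ and distinct $w^i\in\mathbb{F}$. Then $L^i_j=L^i$ solves \eqref{lax}, and
\[
\C_1L^i+\C_1L^j=\C_1+\C_1(a\gamma_0+b\gamma_1)=\C_2 ,
\]
so every pair is regular.

\begin{theorem}\label{compat}
Let $L^i,L^i_j\in\C_1$, $i\ne j\in\{1,2,3\}$, satisfy \eqref{lax}. Suppose that the three pairs $(L^i,L^j)$ and the three pairs $(L^i_l,L^j_l)$, $\{i,j,l\}=\{1,2,3\}$, are regular. Then there are nonzero $L^1_{23},L^2_{13},L^3_{12}\in\C_1$, unique up to a common left factor, such that
\[
L^1_{23}L^2_3=L^2_{13}L^1_3,\qquad L^1_{23}L^3_2=L^3_{12}L^1_2,\qquad L^2_{13}L^3_1=L^3_{12}L^2_1 .
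\]
That is, \eqref{sys} is multidimensionally compatible up to gauge, for every $(q,r)$.
\end{theorem}

\begin{proof}
The argument adapts the method of least common left multiples \cite{Ore,EGR}. Regularity of $(L^1,L^2)$ and \eqref{dims} give $\C_1L^1+\C_1L^2=\C_2$. Multiplying on the left by $\C_1$, we see that
\[
\C_2\oplus\C_2\to\C_3,\qquad (A,B)\mapsto AL^2-BL^1,
\]
is surjective. Its kernel thus has dimension $10-7=3$.

The kernel contains $(XL^1_2,XL^2_1)$ for every $X\in\C_1$. If $XL^1_2=0$, then $X=0$, because $(L^1_2,L^3_2)$ is regular. These elements therefore fill the kernel.

Choose a nonzero solution $L^1_{23},L^2_{13}$ of the first equation in the statement. Multiplying that equation on the right by $L^3$ and using \eqref{lax}, we get
\[
(L^1_{23}L^3_2)\,L^2=(L^2_{13}L^3_1)\,L^1 .
\]
Hence $L^1_{23}L^3_2=XL^1_2$ and $L^2_{13}L^3_1=XL^2_1$ for a single $X\in\C_1$. Put $L^3_{12}=X$. Regularity of the three shifted pairs shows that $X\ne0$ and gives the uniqueness.
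\end{proof}

The gauge can be fixed whenever $q=\ell_0\ell_1$ is a product of linear forms in $\xi$ over $\mathbb{F}$. In that case \eqref{sysa} and \eqref{sysb} imply
\[
\ell_1(\xi^i_j)\ell_0(\xi^j)=\ell_1(\xi^j_i)\ell_0(\xi^i),
\]
and the same with $\ell_0,\ell_1$ exchanged. So we may require $\ell_0(\xi)=1$ on edges issuing from even vertices and $\ell_1(\xi)=1$ on edges issuing from odd ones. This leaves four equations in four unknowns. If they have a unique solution, the pair is regular, and the normalization fixes the left factor in Theorem \ref{compat}. We record two cases, writing $\mu$ for $w$.

\begin{cor}\label{corcompat}
Each of the following systems satisfies $(\mu^i,v^i)_{jl}=(\mu^i,v^i)_{lj}$ whenever it is uniquely solvable on the six faces of the cube.
\begin{enumerate}
\item System \eqref{old}, with its third equation replaced by
\[
\mu^i_j\mu^j+r_1(v^i_j+v^j)+r_2v^i_jv^j=\mu^j_i\mu^i+r_1(v^j_i+v^i)+r_2v^j_iv^i .
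\]
\item For $\delta\in\mathbb{F}$, the system
\begin{gather*}
v^i_jv^j=v^j_iv^i,\qquad \mu^i_j+v^i_j\mu^j=\mu^j_i+v^j_i\mu^i,\qquad \mu^i_jv^j+\mu^j=\mu^j_iv^i+\mu^i,\\
\mu^i_j\mu^j+\delta(v^i_j+v^j)=\mu^j_i\mu^i+\delta(v^j_i+v^i).
\end{gather*}
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $q=1$ and $\xi=(1,v)$. For (2) take $q=v$ and $r=\delta(1+v^2)$, with $\xi=(1,v)$ at even vertices and $\xi=(v,1)$ at odd vertices.
\end{proof}

The case $r_1=r_2=0$ of (1) is the main theorem of \cite{KKN}. For $\delta\ne0$, system (2) represents the generic class of $(q,r)$.

\subsection{The collision reductions are Yang--Baxter maps}

\begin{prop}\label{suff}
Any three species of a pencil form a Yang--Baxter triple.
\end{prop}

\begin{proof}
We may assume that $k_1,k_2,k_3$ are distinct. We use the standard unique factorization argument \cite{Ves,KP}. By \eqref{laxcol}, each side of \eqref{YB} rewrites $L_3L_2L_1$ as a multiple of a product in the order $1,2,3$. So it suffices to show that
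\[
L_1(v_1)L_2(v_2)L_3(v_3)=c\,L_1(\tilde v_1)L_2(\tilde v_2)L_3(\tilde v_3)
\]
implies $v_i=\tilde v_i$. Multiply on the left by $\bar L_2(v_2)\bar L_1(v_1)$ and on the right by $\bar L_3(\tilde v_3)$, and set $\zeta=k_3$. By \eqref{norm},
\[
(k_1-k_3)(k_2-k_3)\,q(v_1)q(v_2)\,L_3(v_3)\bar L_3(\tilde v_3)=0\qquad\text{at }\zeta=k_3 .
\]
The coefficient of $\omega$ gives $v_3=\tilde v_3$. By \eqref{norm}, $L_3$ is not a zero divisor in $\C$, so we can cancel it and repeat the argument.
\end{proof}

\section{Classification of Yang--Baxter collisions}\label{sec4}

We now show that pencils are the only examples. Instead of expanding \eqref{YB} to high order, we compare an unknown triple with an osculating pencil. The first term in which the two differ is controlled by the following lemma.

\begin{lemma}\label{rigid}
Let $(\mu_i)$ and $(\tilde\mu_i)$ be Yang--Baxter triples near $v_0$. Suppose that the three values $\mu_i(v_0)$ are distinct and that
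\[
\mu_i^2-\tilde\mu_i^2=\kappa_i\,(v-v_0)^n+O\big((v-v_0)^{n+1}\big).
\]
\begin{enumerate}
\item If $n=1$, there are numbers $\alpha,\beta$ with $\kappa_i=\alpha+\beta\mu_i(v_0)^2$ for $i=1,2,3$.
\item If $n=3$, then $\kappa_1=\kappa_2=\kappa_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

\begin{theorem}\label{main}
Consider three or more species on a common velocity interval $I$. Suppose that the functions $\mu_i$ take at least three different values at some point of $I$. Then the following are equivalent.
\begin{enumerate}
\item Every three of the species form a Yang--Baxter triple on $I$.
\item All the species belong to one pencil $(q,r)$ on $I$.
\end{enumerate}
In particular, every such Yang--Baxter collision law is an abelian reduction of \eqref{sys}.
\end{theorem}

\begin{proof}
Proposition \ref{suff} shows that (2) implies (1). Assume (1). Choose three species and a maximal open interval $J\subset I$ on which $\mu_1<\mu_2<\mu_3$.

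At a point $v_0\in J$, compare them with the Newtonian triple $\tilde\mu_i\equiv\mu_i(v_0)$. Lemma \ref{rigid}(1) shows that the differences $\mu_i^2-\mu_j^2$ have the same logarithmic derivative at $v_0$. Their ratios are therefore constant on $J$. Define smooth functions on $J$ by
\[
q=(\mu_2^2-\mu_1^2)^{1/3},\qquad r=\mu_1^2/q^2 .
\]
Then \eqref{pencil} holds on $J$ with distinct constants $k_1,k_2,k_3$.

To see that $q$ and $r$ are polynomials, fix $v_0\in J$ and let $\tilde q,\tilde r$ be their Taylor polynomials of degree two at $v_0$. By Proposition \ref{suff}, the functions $\tilde\mu_i=\tilde q\sqrt{\tilde r+k_i\tilde q}$ form a Yang--Baxter triple near $v_0$. Lemma \ref{rigid} applies with $n=3$ and
\[
6\kappa_i=\Big(q^2r^{(3)}+(2qr+3k_iq^2)\,q^{(3)}\Big)(v_0).
\]
All $\kappa_i$ vanish and the $k_i$ are distinct, so $q^{(3)}(v_0)=r^{(3)}(v_0)=0$. As $v_0$ is arbitrary, $q$ and $r$ have degree at most two.

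If $J$ had an endpoint in $I$, one of the differences $\mu_i^2-\mu_j^2=(k_i-k_j)q^3$ would vanish there. Then $q=0$, and so $\mu_1=0$, at that point, which is impossible. Hence $J=I$.

Finally, let $\mu$ describe another species. At a given point it differs from at least two of $\mu_1,\mu_2,\mu_3$, say $\mu_i$ and $\mu_j$. By what we have proved for three species, $\mu^2-\mu_i^2$ is a constant multiple of $\mu_j^2-\mu_i^2$, hence of $q^3$. So $\mu$ belongs to the same pencil.
\end{proof}

Thus, up to complex linear changes and translations of the mass shells, the table in Section \ref{sec2} is complete. Its Newtonian and relativistic rows share a further property: energy and momentum at a given velocity are proportional to the mass. This property singles out the conics.

\begin{cor}
Let $E_i(p)=m_if(p/m_i)$, where $f$ is smooth, $\ddot f>0$, and $m_1,m_2,m_3>0$ are distinct. These species form a Yang--Baxter triple if and only if the graph of $f$ lies on a conic. If $f$ is also even, then in a suitable unit of mass
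\[
\mu_i=\frac{(1-\epsilon v^2)^{3/2}}{m_i}
\]
for a constant $\epsilon$. The collisions are Newtonian if $\epsilon=0$, relativistic if $\epsilon>0$, and their Euclidean analogue if $\epsilon<0$.
\end{cor}

\begin{proof}
Here $\mu_i=\mu/m_i$, where $\mu$ corresponds to $f$. If \eqref{pencil} holds, subtracting two of its instances shows that $\mu^2$ is a multiple of $q^3$. Conversely, if $\mu^2$ is a multiple of $q^3$, then \eqref{pencil} holds with $r=0$. Now apply Theorem \ref{main} and Lemma \ref{conic}. If $f$ is even, so are $\mu$ and $q$.
\end{proof}

\section{Collisions in higher dimensions}\label{sec5}

In dimension $d\ge2$ the conservation laws do not determine the outcome of a collision. Whether suitable collision maps are then Yang--Baxter was asked in \cite{K17}. We prescribe the \emph{impact direction} $\nu\ne0$ and require the momentum transfer to be parallel to it, as for smooth hard bodies.

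Let $E$ be a smooth function with positive definite Hessian on a convex open set $\Omega\subset\R^d$. We write $E_\nu,E_{\nu\nu},\dots$ for its directional derivatives. In collisions with impact direction $\nu$, the momentum of a particle stays on a line $p+\R\nu$. On this line, $t\mapsto E(p+t\nu)$ is a species with $v=E_\nu$ and $\mu=E_{\nu\nu}$. Identical particles on different parallel lines thus behave as different species.

\begin{definition}
The dispersion relation $E$ is \emph{Yang--Baxter} if, for every $\nu\neq0$, any three lines with direction $\nu$ form a Yang--Baxter triple on their common velocity interval.
\end{definition}

\begin{theorem}\label{high}
Let $d\ge2$. Then $E$ is Yang--Baxter if and only if its graph lies on a quadric or $E$ is a polynomial of degree three.

If $\Omega=\R^d$, this happens exactly when, up to a shift of $p$ and the addition of an affine function,
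\[
E=\tfrac12\langle p,Ap\rangle\qquad\text{or}\qquad E=\sqrt{m^2+\langle p,Ap\rangle},
\]
with $A$ positive definite and $m>0$.
\end{theorem}

\begin{proof}
Necessity in the first statement is proved in Appendix \ref{appB}.

If $E$ is a cubic polynomial, then $\mu\,d\mu/dv=E_{\nu\nu\nu}$ depends only on $\nu$. So all lines with direction $\nu$ belong to the pencil $q=1$, $r=2E_{\nu\nu\nu}v$.

Suppose that the graph lies on a quadric $G=0$ with quadratic part $\frac12Q$. Differentiating twice gives
\begin{equation}\label{umb0}
Q(\nu,E_\nu)+G_E\,E_{\nu\nu}=0 .
\end{equation}
If $G_E$ vanished at a point of the graph, then $dG=0$ there and $Q$ would vanish on the tangent hyperplane. The quadric would be a union of two hyperplanes, contrary to strict convexity. So $G_E\neq0$. By Lemma \ref{conic}, all lines with direction $\nu$ belong to the pencil $q(v)=Q(\nu,v)$, $r=0$. In both cases Proposition \ref{suff} shows that $E$ is Yang--Baxter.

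Now let $\Omega=\R^d$. A polynomial of degree three is not convex on $\R^d$, so the graph lies on a quadric. If $G$ has degree one in $E$, then $G_E$ is an affine function of $p$ without zeros. It is therefore constant, and $E$ is quadratic. Otherwise $E$ is an affine function plus $\pm\sqrt D$, where $D$ is a positive quadratic polynomial on $\R^d$. Strict convexity forces the plus sign and a positive definite quadratic part of $D$.
\end{proof}

So for dispersion relations defined for all momenta, the Yang--Baxter equation alone leads to Newtonian or relativistic kinematics in suitable linear coordinates. Neither isotropy nor a relativity principle has been assumed.

\appendix

\section{Proof of Lemma \ref{rigid}}\label{appA}

\subsection*{Reduction to a first-order problem}
Translating a mass shell, or subtracting $v_0p$ from all the energies, does not affect the collisions. So we may assume that $v_0=0$ and that $E_i$ and $\tilde E_i$ are both $p^2/2m_i+O(p^3)$, with $m_i=1/\mu_i(v_0)$. Integrating $dp=dv/\mu_i$, inverting, and integrating again gives
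\[
E_i-\tilde E_i=c_i\,(p/m_i)^{n+2}+O(p^{n+3}),\qquad c_i=\frac{\kappa_im_i^3}{2(n+1)(n+2)} .
\]

Consider the dispersion relations
\[
\epsilon^{-2}\tilde E_i(\epsilon p)+\tau\,\epsilon^{-n-2}(E_i-\tilde E_i)(\epsilon p).
\]
They are smooth in $(p,\epsilon,\tau)$, also at $\epsilon=0$. On any bounded set of momenta, the map $\Theta=(R_{23}R_{13}R_{12})^2$ is therefore defined and smooth in all variables for small $\epsilon,\tau$.

For $\epsilon\ne0$, the values $\tau=0$ and $\tau=\epsilon^n$ give rescalings of our two triples, so $\Theta$ is the identity at both. Dividing the difference by $\epsilon^n$ and letting $\epsilon\to0$, we find $\partial_\tau\Theta=0$ at $\epsilon=\tau=0$. Thus $\Theta=\mathrm{id}+O(\tau^2)$ for the energies
\[
\tfrac12m_ix_i^2+\tau c_ix_i^{n+2},\qquad x_i=p_i/m_i .
\]

\subsection*{Angular coordinates}
Choose $\varkappa>0$ so that the angles $\alpha_i=\arctan(\varkappa m_i)$ add up to $\pi$, and put $\delta_i=\pi-\alpha_i$. Choose angles $\theta_i$ with $\theta_{i+1}-\theta_{i+2}\equiv\delta_i \pmod{2\pi}$, with indices taken modulo $3$. For every integer $l$ we have the identity
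\[
\sum_i\sin(l\delta_i)\cos l(\theta-\theta_i)=0 .
\]
Fix $V\in\R$. The cases $l=1,2$ show that
\[
x_i=V+\rho\cos\alpha_i\cos(\theta-\theta_i)
\]
defines polar coordinates on the plane of constant momentum $\sum m_i(x_i-V)=0$, and that $\sum m_i(x_i-V)^2=K\rho^2$ with a constant $K>0$. One curve of constant energy in this plane is
\[
\rho=1-\frac{\tau}{K}\,h(\theta)+O(\tau^2),\qquad h(\theta)=\sum_jc_j\big(V+\cos\alpha_j\cos(\theta-\theta_j)\big)^{n+2}.
\]

Let $S_i$ be the collision that does not involve particle $i$. It preserves this curve and the function $\rho\cos(\theta-\theta_i)$. So it is an involution along parallel chords of an oval, of the kind studied in \cite{Tab}. At $\tau=0$ it is the reflection about $\theta_i$. To first order it is
\[
\theta_i+\varphi\ \mapsto\ \theta_i-\varphi+\frac{\tau}{K}\chi_i(\varphi),\qquad \chi_i(\varphi)=\cot\varphi\,\big(h(\theta_i-\varphi)-h(\theta_i+\varphi)\big).
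\]

\subsection*{The closure condition}
Start at $\theta=\theta_3+\delta_3+\psi$ and apply $S_3,S_2,S_1,S_3,S_2,S_1$ in turn. At $\tau=0$ the successive values of $\varphi$ are
\[
\delta_3+\psi,\quad\delta_2-\psi,\quad\delta_1+\psi,\quad\delta_3-\psi,\quad\delta_2+\psi,\quad\delta_1-\psi .
\]
Each reflection reverses the sign of the earlier first-order corrections. Hence $\Theta=\mathrm{id}+O(\tau^2)$ implies
\begin{equation}\label{closure}
\sum_i\big(\chi_i(\delta_i+\psi)-\chi_i(\delta_i-\psi)\big)=0\qquad\text{for all }\psi .
\end{equation}

Expand the $j$-th term of $h$ as $\sum_kh_{k,j}\cos k(\theta-\theta_j)$. Define vectors in $\R^3$ by $\mathbf h_k=(h_{k,j})_j$ and $\mathbf s_k=(\sin k\delta_j)_j$. Then
\[
\chi_i(\varphi)=2\sum_{j,k}h_{k,j}\sin k(\theta_i-\theta_j)\,\cot\varphi\,\sin k\varphi .
\]
We use two identities:
\begin{gather*}
\cot\varphi\,\sin k\varphi=\cos k\varphi+2\cos(k-2)\varphi+2\cos(k-4)\varphi+\cdots,\\
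\sum_{i,j}h_{k,j}\sin k(\theta_i-\theta_j)\sin l\delta_i=\det(\mathbf h_k,\mathbf s_k,\mathbf s_l).
\end{gather*}
The first sum ends with $2\cos\varphi$ or with $1$ (for $k=1$ it is just $\cos\varphi$). The determinant vanishes for $k=l$. So the coefficient of $\sin l\psi$ in \eqref{closure} gives
\begin{equation}\label{harm}
\sum_{k=l+2,\,l+4,\dots}\det(\mathbf h_k,\mathbf s_k,\mathbf s_l)=0\qquad(l\ge1).
\end{equation}

\subsection*{The two cases}
The numbers $z_i=\sin^2\alpha_i$ are distinct. So we may identify a polynomial $P(z)$ of degree at most two with the vector $(P(z_i)\sin\alpha_i)_i$. The vectors $\mathbf s_1,\mathbf s_3,\mathbf s_5$ become
\[
1,\qquad 3-4z,\qquad 5-20z+16z^2 .
\]
Let $g$ be the polynomial of the vector $\mathbf y=(c_i\cos^3\alpha_i)_i$. Then $g(z_i)=c_iz_i\cot^3\alpha_i$, which equals $\kappa_iz_i$ times a nonzero factor independent of $i$.

For $n=1$ we have $\mathbf h_3=\mathbf y/4$, and \eqref{harm} with $l=1$ says that $\deg g\le1$. Hence $\kappa_i$ is an affine function of $1/z_i=1+\mu_i(v_0)^2/\varkappa^2$. This proves (1).

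For $n=3$ we have
\[
\mathbf h_5=\tfrac1{16}(c_i\cos^5\alpha_i)_i,\qquad \mathbf h_3=5\mathbf h_5+\tfrac52V^2\mathbf y .
\]
Since $V$ is arbitrary, \eqref{harm} with $l=1$ and $l=3$ gives
\[
\det(\mathbf y,\mathbf s_3,\mathbf s_1)=0,\qquad\det(\mathbf h_5,\mathbf s_5+5\mathbf s_3,\mathbf s_1)=0,\qquad\det(\mathbf h_5,\mathbf s_5,\mathbf s_3)=0 .
\]
By the first equation $\deg g\le1$, so the polynomial of $16\mathbf h_5$ is $(1-z)g$. By the second, this polynomial lies in the span of $1$ and $20-40z+16z^2$. As it vanishes at $z=1$, it is a multiple of $(1-z)(3-2z)$. By the third, it lies in the span of $3-4z$ and $5-20z+16z^2$, so it is a multiple of $(1-z)(1-2z)$. Therefore $g=0$, which proves (2). \qed

\section{Proof of necessity in Theorem \ref{high}}\label{appB}

Let $E$ be Yang--Baxter. Write $H_p(\nu)=E_{\nu\nu}(p)$ and $C_p(\nu)=E_{\nu\nu\nu}(p)$. If $C_p=0$ for all $p$, then $E$ is quadratic and we are done. So fix $p_0$ with $C_{p_0}\ne0$.

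\subsection*{The pencil depends rationally on the direction}
For $\eta\in\R^d$ put
\[
W=E_{\nu\nu}E_{\nu\nu\eta}-E_{\nu\eta}E_{\nu\nu\nu}.
\]
If $W(p_0)$ vanished for all $\nu,\eta$, then $C_{p_0}/H_{p_0}^{3/2}$ would be constant on the connected set $\R^d\setminus\{0\}$. This function is odd, so it would be zero. Hence we can fix $\nu_0,\eta$ with $W(p_0)\neq0$.

For $\nu$ near $\nu_0$ and $p$ near $p_0$, the lines $p+\R\nu$ share a velocity interval that contains the values $E_\nu(p)$. When a line is moved in the direction $\eta$, the derivative of $\mu^2$ at fixed $v$ is $2W$. So the lines have infinitely many different values of $\mu$ at $v=E_\nu(p_0)$. By Theorem \ref{main}, for each $\nu$ they belong to one pencil $(q,r)$.

Normalize this pencil so that $q=1$ at $v=E_\nu(p_0)$ and $k=0$ on the line through $p_0$. Differentiating \eqref{pencil} in the direction $\eta$ shows that, along this line,
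\[
q=\big(W/W(p_0)\big)^{1/3},\qquad r=E_{\nu\nu}^2/q^2 .
\]
The coefficients of $q$ and $r$ are found by applying $d/dv=E_{\nu\nu}^{-1}\,\nu\cdot\nabla$ at most twice at $p_0$. They are therefore rational in $\nu$. Thus $q(\nu,v)$ and $r(\nu,v)$ are homogeneous rational functions, of degrees $0$ and $4$, and polynomial in $v$.

Differentiate $\mu^2/q^3=r/q+k$ in $v$ and use $\mu\dot\mu=E_{\nu\nu\nu}$. For every $p$ near $p_0$ we obtain
\begin{equation}\label{key}
2C_p=3\,\frac{\dot q}{q}\,H_p^2+q(q\dot r-\dot qr)\qquad\text{at } v=E_\nu(p).
\end{equation}
This holds for an open set of $\nu$. After clearing denominators it is a polynomial identity in $\nu$.

\subsection*{The case $\dot q\equiv0$}
Here $q=1$, and \eqref{key} reads $E_{\nu\nu\nu}=A(\nu)+B(\nu)E_\nu$. Differentiating in $p$ gives $E_{\nu\nu\nu\eta}=BE_{\nu\eta}$ for every $\eta$. In terms of the quartic form $F_p=E_{\nu\nu\nu\nu}$, this says that $F_p=BH_p$ and $dF_p=2B\,dH_p$, where $d$ is taken in $\nu$. Hence $B/H_p$ does not depend on $\nu$.

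Suppose $B\not\equiv0$. Then the Hessian of $E$ is $\phi(p)B$ with a fixed definite form $B$. Symmetry of the third derivatives gives $\phi_lB_{ij}=\phi_jB_{il}$. As $d\ge2$, the function $\phi$ is constant, contrary to $C_{p_0}\ne0$. So $B=0$ and $F_p=0$, and $E$ is a cubic polynomial near $p_0$.

\subsection*{The case $\dot q\not\equiv0$}
Let $Q(\nu,v)$ be a real irreducible factor of the numerator of $q$ that involves $v$. It is homogeneous. The logarithmic derivative $\dot q/q$ has a simple pole along $Q=0$, so $\dot q/q=P/(QD)$ with homogeneous polynomials $P,D$ prime to $Q$. The last term of \eqref{key} has a denominator $D_0(\nu)$ that does not involve $v$, so $D_0$ is also prime to $Q$.

Let $Q_p(\nu)=Q(\nu,E_\nu(p))$ be the restriction of $Q$ to the hyperplane $v=E_\nu(p)$. By \eqref{key}, $Q_p$ divides the restriction of $PD_0H_p^2$. Since $\nabla E$ is a local diffeomorphism, these hyperplanes fill an open set. By Bertini's theorem, on a generic hyperplane the restriction of $Q$ is nonzero, square-free and prime to that of $PD_0$. So $Q_p$ divides $H_p$ for a dense set of $p$ near $p_0$.

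A definite quadratic form in $d\geq2$ variables has no real linear factor. Therefore $Q$ is a quadratic form and, by continuity,
\begin{equation}\label{umb}
Q_p=\Lambda(p)H_p
\end{equation}
near $p_0$, with $\Lambda$ smooth.

What follows is the classical argument that characterizes quadrics in affine differential geometry (cf.\ \cite{NS}). Let $X=(p,E(p))$ and $e=(0,1)\in\R^d\times\R$. Let $\langle\,,\rangle_Q$ be the bilinear form of $Q$, and put $g=\langle e,X\rangle_Q$. With subscripts for partial derivatives, $X_{ij}=E_{ij}e$, and \eqref{umb} reads $\langle X_i,X_j\rangle_Q=\Lambda E_{ij}$. Differentiating,
\begin{equation}\label{third}
E_{il}\,g_j+E_{jl}\,g_i=\Lambda_lE_{ij}+\Lambda E_{ijl}.
\end{equation}
Antisymmetrizing in $j,l$ gives $E_{il}(g+\Lambda)_j=E_{ij}(g+\Lambda)_l$. The Hessian is invertible and $d\geq2$, so $g+\Lambda$ is a constant $c$. Then
\[
\big(\tfrac12\langle X,X\rangle_Q-cE\big)_{ij}=(\Lambda+g-c)E_{ij}=0 .
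\]
Hence, near $p_0$, the graph lies on a quadric $G=0$ with quadratic part $\frac12Q$ and $G_E=g-c=-\Lambda$.

\subsection*{Continuation to $\Omega$}
Let $U$ be the component of $\{p:C_p\ne0\}$ that contains $p_0$. The above applies at every point of $U$. In the quadric case $G_E\neq0$, as shown after \eqref{umb0}. So $E$ is analytic on $U$, and the polynomial equation found near $p_0$ holds on all of $U$.

In the cubic case $C_p$ is a nonzero constant form on $U$. Then $U$ is closed in $\Omega$, so $U=\Omega$.

In the quadric case \eqref{third} gives $\Lambda C_p=3H_p\,g_\nu$ on $U$, where $\Lambda=c-g$. At a boundary point of $U$ in $\Omega$ we have $C_p=0$, and therefore
\[
g_\nu=\langle e,(\nu,0)\rangle_Q+\langle e,e\rangle_Q\,E_\nu=0\qquad\text{for all }\nu .
\]
Since $Q$ involves $v$, this forces $\langle e,e\rangle_Q\ne0$ and determines $\nabla E$. The gradient is injective on $\Omega$, so $U$ has at most one boundary point in $\Omega$. A point does not disconnect $\Omega$, so $U$ is dense. The whole graph thus lies on the quadric. \qed

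\begin{thebibliography}{99}

\bibitem{ABS} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings, \emph{Comm. Anal. Geom.} 12 (2004), 967--1007.

\bibitem{BS} A.I. Bobenko and Yu.B. Suris, Integrable non-commutative equations on quad-graphs. The consistency approach, \emph{Lett. Math. Phys.} 61 (2002), 241--254.

\bibitem{Dol} A. Doliwa, Non-commutative rational Yang--Baxter maps, \emph{Lett. Math. Phys.} 104 (2014), 299--309.

\bibitem{EGR} P. Etingof, I. Gelfand and V. Retakh, Factorization of differential operators, quasideterminants, and nonabelian Toda field equations, \emph{Math. Res. Lett.} 4 (1997), 413--425.

\bibitem{Gyo} Y. Gyotoku, The independence-preserving property and planar web geometry, arXiv:2607.20646.

\bibitem{Kas19} P. Kassotakis, Invariants in separated variables: Yang--Baxter, entwining and transfer maps, \emph{SIGMA} 15 (2019), 048.

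\bibitem{Kas23} P. Kassotakis, Non-Abelian hierarchies of compatible maps, associated integrable difference systems and Yang--Baxter maps, \emph{Nonlinearity} 36 (2023), 2514.

\bibitem{KK} P. Kassotakis and T. Kouloukas, On non-abelian quadrirational Yang--Baxter maps, arXiv:2109.11975.

\bibitem{KKN} P. Kassotakis, T. Kouloukas and M. Nieszporski, Non-Abelian elastic collisions, associated difference systems of equations and discrete analytic functions, arXiv:2412.03543.

\bibitem{K17} T.E. Kouloukas, Relativistic collisions as Yang--Baxter maps, \emph{Phys. Lett. A} 381 (2017), 3445--3449.

\bibitem{K23} T.E. Kouloukas, Discrete integrable systems associated with relativistic collisions, \emph{Physica D} 456 (2023), 133937.

\bibitem{KP} T.E. Kouloukas and V.G. Papageorgiou, Yang--Baxter maps with first-degree-polynomial $2\times2$ Lax matrices, \emph{J. Phys. A} 42 (2009), 404012.

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge University Press, 1994.

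\bibitem{Ore} O. Ore, Theory of non-commutative polynomials, \emph{Ann. of Math.} 34 (1933), 480--508.

\bibitem{PSTV} V.G. Papageorgiou, Yu.B. Suris, A.G. Tongas and A.P. Veselov, On quadrirational Yang--Baxter maps, \emph{SIGMA} 6 (2010), 033.

\bibitem{Tab} S. Tabachnikov, Remarks on rigidity properties of conics, arXiv:2110.08909.

\bibitem{Ves} A.P. Veselov, Yang--Baxter maps and integrable dynamics, \emph{Phys. Lett. A} 314 (2003), 214--221.

\end{thebibliography}

\end{document}
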